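\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sums}{\ \sideset{}{^*}\sum}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lle}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{Subconvexity for twisted $\GL_3$ $L$-functions\\ by Dirichlet approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the hybrid bound $(pt)^{3/4-3/40+\varepsilon}$ of K\i ral, Kuan and Lesesvre for $\GL_3$ $L$-functions twisted by a character modulo $p$. Dirichlet's approximation theorem replaces the delta method. The proof covers every modulus $p\leq t^{3/2}$.
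\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of Results}

Fix a Hecke-Maass cusp form $\pi$ for $\SL_3(\Z)$, with normalized Fourier coefficients $\lambda(m,n)$. For a primitive character $\chi$ modulo $p$, the series
\[
L(s,\pi\times\chi)=\sum_{n=1}^\infty \frac{\lambda(1,n)\chi(n)}{n^s}
\]
extends to an entire function, whose analytic conductor at $s=\frac12+it$ is of size $(pt)^3$ for $t\geq1$. The hybrid subconvexity problem asks for some $\delta>0$ such that
\begin{equation}\label{eq:delta}
L\left(\tfrac12+it,\pi\times\chi\right)\ll_{\pi,\varepsilon}(pt)^{\frac34-\delta+\varepsilon}.
\end{equation}
The main theorem of K\i ral, Kuan and Lesesvre \cite{KKL} is that $\delta=\frac3{40}$ is admissible when $p$ is $1$ or a prime and $p<t^{8/7}$. We give a simpler proof, which also yields a little more.

\begin{theorem}\label{theorem}
Let $\pi$ be a Hecke-Maass cusp form for $\SL_3(\Z)$, let $\chi$ be a primitive character modulo an integer $p\geq1$, not necessarily prime, and let $t\geq1$. For every $\varepsilon>0$,
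\[
L\left(\tfrac12+it,\pi\times\chi\right)\ll_{\pi,\varepsilon}(pt)^{\varepsilon}\left((pt)^{\frac34-\frac3{40}}+p^{\frac78}t^{\frac38}\right).
\]
In particular, \eqref{eq:delta} holds with $\delta=\frac3{40}$ whenever $p\leq t^{3/2}$.
\end{theorem}

The idea is as follows. On a range $n\asymp N$, the Fourier transform of $\chi(n)n^{-it}$ is concentrated on intervals of length about $t/N$, one beside each fraction $b/p$. We cover these intervals by Farey arcs and apply the Vorono\"i formula on each arc. After that, the only arithmetic information we need about the arcs is how many there are.

The automorphic inputs are the approximate functional equation, the Rankin-Selberg bound, and the Vorono\"i formula with the standard properties of its kernel. All three are also used in \cite{KKL}. The following parts of that proof are no longer needed:
\begin{itemize}
\item the delta symbol, the conductor lowering integral and the $\GL_1$ Poisson summation, which give way to a partition of unity (Lemma~\ref{lem:partition});
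\item the separate estimates for small moduli, which we avoid by letting the order of the Farey dissection depend on $b$ (Lemma~\ref{lem:order});
\item the complementary range of the dual sum, and with it Weil's bound;
\item the asymptotic expansions of the stationary phase method, which give way to one change of variable (Lemma~\ref{lem:transform});
\item the estimate for correlations of Kloosterman sums, and the sums of greatest common divisors that come with it.
\end{itemize}

\subsection{Previous Results}

For self-dual $\pi$, subconvexity is due to Li \cite{Li} in the $t$-aspect and to Blomer \cite{Blomer} for quadratic twists. Munshi treated general $\pi$ by the delta method, both in the $t$-aspect \cite{Munshi3} and in the $\chi$-aspect \cite{Munshi4}. For $p=1$, Aggarwal \cite{Aggarwal} reached $\delta=\frac3{40}$, and Aggarwal, Leung and Munshi \cite{ALM} later reached $\delta=\frac18$ by a much longer second moment argument. In the $\chi$-aspect, Holowinsky and Nelson \cite{HN} obtained $\delta=\frac1{36}$ for prime $p$.

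In the hybrid aspect with $p$ prime, Lin \cite{Lin} proved \eqref{eq:delta} with $\delta=\frac1{36}$ for all $(p,t)$, and Huang and Xu \cite{HX} saved $p^{1/32}t^{3/40}$ over convexity. Sun \cite{Sun} and Wang and Zhu \cite{WZ} treated certain products of two primes and prime powers, respectively. We know of no proof of the theorem of \cite{KKL} other than the original one.

Our argument is closest to \cite{KKL} and \cite{Aggarwal}, and it borrows several ideas. The sequence of Vorono\"i, Cauchy-Schwarz and Poisson is Munshi's \cite{Munshi3}. Aggarwal observed, for $p=1$ and within Kloosterman's circle method, that conductor lowering can be dropped. In that case our parameter $Q_0$ and the bound \eqref{eq:goal} are his. Approximating the local frequency of $n^{-it}$ by Farey fractions goes back to Jutila \cite{Jutila} and to Bombieri and Iwaniec \cite{BI}. Lemma~\ref{lem:partition} applies the textbook product construction of a partition of unity \cite[\S1.4]{Hormander} to Farey arcs; a different smooth dissection appears in \cite{BW}. Dasgupta, Leung and Young \cite{DLY} also use a single formula for the Vorono\"i kernel at small and large arguments. Finally, as in \cite{KLMS}, the character enters our estimates only through the size of its Fourier transform.

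\subsection*{Structure of the paper}

Section~\ref{sec:setting} reduces the theorem to sums over Farey fractions. Section~\ref{sec:voronoi} dualizes these sums and determines the phase of the integral transform. Section~\ref{sec:poisson} removes the coefficients of $\pi$ and applies the Poisson formula. The resulting frequencies are estimated in Section~\ref{sec:bounds}.

\subsection*{Notations}

Fix $0<\varepsilon<1/100$ and put
\[
P=pt,\qquad \Lambda=P^\varepsilon,\qquad T=t/2\pi .
\]
We may assume that $P$ is large. Implied constants may depend on $\pi$, on $\varepsilon$, on the order of a derivative, and on the arbitrarily large exponent $A$. We write $X\lle Y$ if $X\ll\Lambda^cY$ for an absolute constant $c$, and call a quantity \emph{negligible} if it is $O(P^{-A})$ for every $A$. Fractions $a/q$ are always reduced, with $q\geq1$, and $\|x\|$ is the distance from $x$ to $\Z$. We set $e(x)=e^{2\pi ix}$ and $\widehat f(\xi)=\int f(x)e(-x\xi)\dd x$.

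We use the second derivative test \cite[Lemma 4.4]{Titchmarsh} in the following form. If $w$ is smooth and compactly supported in an interval on which the real function $\psi$ satisfies $|\psi''|\geq\mu>0$, then
\begin{equation}\label{eq:vdc}
\int w(x)e(\psi(x))\dd x\ll\mu^{-1/2}\int|w'(x)|\dd x .
\end{equation}

\section{Setting}\label{sec:setting}

\subsection{Approximate functional equation}

By \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth dyadic subdivision,
\begin{equation}\label{eq:afe}
L\left(\tfrac12+it,\pi\times\chi\right)\lle1+\sup\frac{|S(N)|}{N^{1/2}},
\qquad
S(N)=\sum_{n=1}^\infty\lambda(1,n)\chi(n)f\left(\frac nN\right).
\end{equation}
Here $f(x)=x^{-it}W(x)$, and the supremum is over $N\leq\Lambda P^{3/2}$ and over smooth $W$ supported in $[1,2]$ with $W^{(k)}\ll1$. We have $\lambda(d,n)=\overline{\lambda(n,d)}$ and the Rankin-Selberg bound \cite[(2.6)]{Li}
\begin{equation}\label{eq:RS}
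\sum_{d^2n\leq X}|\lambda(n,d)|^2\ll X .
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
S(N)\lle N^{3/4}\left(P^{3/10}+p^{1/2}\right).
\end{equation}
Since \eqref{eq:RS} gives $S(N)\ll N$, we may assume that
\begin{equation}\label{eq:range}
\Lambda^5\max\{P^{6/5},p^2\}\leq N\leq\Lambda P^{3/2}.
\end{equation}
In particular $t\geq P^{1/4}$ and $3T/N<1/p$.

\subsection{A Farey partition of unity}

For real $Q\geq1$ and $q\leq Q$, the \emph{arc of order $Q$} at $a/q$ is the set of $\alpha\in\R$ with $|\alpha-a/q|\leq2/(qQ)$.

\begin{lemma}\label{lem:partition}
There are smooth functions $\omega_{a/q}:\R\to[0,1]$, indexed by the fractions with $q\leq Q$, whose sum is $1$. Each $\omega_{a/q}$ is supported in the arc at $a/q$ and satisfies $\omega_{a/q}^{(k)}\ll(qQ)^k$.
\end{lemma}

\begin{proof}
Fix a smooth $\beta:\R\to[0,1]$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and put $\beta_{a/q}(\alpha)=\beta(Q(q\alpha-a))$. Order the fractions by increasing denominator, and then by numerator. Define
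\[
\omega_{a/q}=\beta_{a/q}\prod_{a'/q'\text{ before }a/q}(1-\beta_{a'/q'}).
\]
These products are locally finite, and their sum telescopes to $1-\prod(1-\beta_{a/q})$. This equals $1$, because Dirichlet's theorem provides for each $\alpha$ a fraction with $q\leq Q$ and $|q\alpha-a|\leq1/Q$.

If the arcs at $a/q$ and $a'/q'$ meet, then $|aq'-a'q|\leq4$. A vector in $\Z^2$ is determined by its determinants with two independent vectors, so no point lies in more than $81$ arcs. Near any point, therefore, only boundedly many factors of $\omega_{a/q}$ differ from $1$. Each of them has $k$-th derivative $O((qQ)^k)$, since $q'\leq q$.
\end{proof}

\subsection{Choice of the order}

From now on $b$ runs over the integers in $[1,p]$ coprime to $p$. The frequencies of $e(bx/p)f(x/N)$ lie essentially in the interval
\[
I_b=\left[\frac bp-\frac{2T}N,\ \frac bp-\frac T{4N}\right].
\]
We want the arcs that meet $I_b$ to be much shorter than $I_b$. Our default order is $Q_0=N^{1/2}P^{-1/5}$, and we increase it when $b/p$ is too close to a fraction with small denominator.

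\begin{lemma}\label{lem:order}
The integers $b$ can be partitioned into sets $\B_Q$, indexed by $Q=2^jQ_0\leq N^{1/2}$ with $j\geq0$, so that the following holds. If $b\in\B_Q$ and the arc of order $Q$ at $a/q$ meets $I_b$, then $N/(qQ)<t/\Lambda^2$. Moreover,
\begin{equation}\label{eq:BQ}
|\B_Q|\,Q^2t/N\lle P^{3/5}+p .
\end{equation}
\end{lemma}

\begin{proof}
Call $Q\geq Q_0$ \emph{bad} for $b$ if $\|qb/p\|\leq\Lambda^2/Q$ for some $1\leq q\leq\Lambda^2N/(Qt)$. By \eqref{eq:range}, every such $q$ satisfies $q\leq\Lambda^{5/2}P^{19/20}/t<p$, so $qb/p\notin\Z$. Hence a bad $Q$ is at most $\Lambda^2p$. For fixed $q$, the number $qb/p$ is a nonzero multiple of $(p,q)/p$ modulo $1$, and each value occurs at most $(p,q)$ times. So at most $2\Lambda^2p/Q$ values of $b$ satisfy $\|qb/p\|\leq\Lambda^2/Q$. Summing over $q$, we see that $Q$ is bad for at most $2\Lambda^4pN/(Q^2t)$ values of $b$.

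Put $b$ in $\B_Q$, where $Q$ is the first of $Q_0,2Q_0,4Q_0,\dots$ that is not bad for $b$. Then $Q\leq\max\{Q_0,2\Lambda^2p\}\leq N^{1/2}$. For $Q=Q_0$, the left side of \eqref{eq:BQ} is at most $PQ_0^2/N=P^{3/5}$. For $Q>Q_0$ it is at most $8\Lambda^4p$, because $Q/2$ is bad for every $b\in\B_Q$.

Finally, suppose that the arc at $a/q$ meets $I_b$ and that $q\leq\Lambda^2N/(Qt)$. Then
\[
\|qb/p\|\leq\frac{2qT}N+\frac2Q\leq\frac{\Lambda^2}Q,
\]
so $Q$ is bad for $b$ and $b\notin\B_Q$.
\end{proof}

\subsection{Decomposition of the sum}

Fix a smooth $U$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. Put $F(\alpha)=\sum_n\lambda(1,n)e(n\alpha)U(n/N)$, so that $F(\alpha)\ll N$. Expanding $\chi$ in additive characters and $f$ in a Fourier integral gives
\begin{equation}\label{eq:fourier}
S(N)=\frac1{\tau(\overline\chi)}\sum_b\overline\chi(b)\,N\int_\R F(\alpha)\widehat f\left(N\left(\alpha-\frac bp\right)\right)\dd\alpha ,
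\end{equation}
where the Gauss sum $\tau(\overline\chi)$ has modulus $p^{1/2}$. For $b\in\B_Q$, we insert the partition of unity of order $Q$ in the integral. If $-\xi\notin[T/4,2T]$, the phase $-T\log x-\xi x$ has derivative of size $\gg T+|\xi|$ on $[1,2]$, and integration by parts gives $\widehat f(\xi)\ll(T+|\xi|)^{-A}$. The arcs that do not meet $I_b$ therefore make a negligible total contribution.

We sort the other arcs by the size of their denominators. Fix $Q$ and $C\in\{Q,Q/2,Q/4,\dots\}$. Let $\F$ be the set of fractions $a/q$ with $C/2<q\leq C$ whose arc of order $Q$ meets $I_b$ for some $b\in\B_Q$. Assume that $\F$ is not empty, and put
\[
K=\frac N{CQ},\qquad R=|\F|,\qquad \kappa=\frac NT\left(\frac bp-\frac aq\right).
\]
Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:K}
1\leq K\leq t/\Lambda^2,\qquad \tfrac15\leq\kappa\leq3 .
\end{equation}
Thus $0<b/p-a/q<1/p$, so $a/q$ lies in $(0,1)$ and determines $b$. The fractions attached to a given $b$ are $C^{-2}$-spaced in an interval of length $3T/N$, so their number is $\ll1+C^2t/N\ll t/K$. Hence $R\ll|\B_Q|\,t/K$. Using $|\B_Q|\leq p$ and \eqref{eq:BQ} in turn, we get
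\begin{equation}\label{eq:R}
RK\ll P,\qquad R\lle P^{3/5}+p .
\end{equation}

For $a/q\in\F$, define $\rho$ by $\widehat\rho(\xi)=\overline\chi(b)\,\omega_{a/q}(a/q+K\xi/N)$. By Lemma~\ref{lem:partition}, $\widehat\rho$ is supported in $[-4,4]$ and has bounded derivatives. So $\rho$ is a Schwartz function, uniformly in all parameters. By the convolution theorem, $\F$ contributes $S_\F/\tau(\overline\chi)$ to \eqref{eq:fourier}, where
\begin{align}
S_\F&=\sum_{a/q\in\F}\ \sum_{n=1}^\infty\lambda(1,n)e\left(\frac{an}q\right)g_{a/q}\left(\frac nN\right),\label{eq:SF}\\
g_{a/q}(x)&=U(x)\int_0^\infty W(v)\,e\big(T(\kappa v-\log v)\big)\,K\rho\big(K(x-v)\big)\dd v .\label{eq:g}
\end{align}
There are $O(\log^2P)$ pairs $(Q,C)$, so
\begin{equation}\label{eq:reduction}
S(N)\lle1+p^{-1/2}\max_\F|S_\F| .
\end{equation}

\section{Vorono\"i formula}\label{sec:voronoi}

\subsection{The $\GL_3$ Vorono\"i}

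The Langlands parameters $\alpha_1,\alpha_2,\alpha_3$ of $\pi$ satisfy $|\Re\alpha_j|<\frac12$, see \cite{LRS}. For $\ell\in\{0,1\}$ and $x>0$, put
\[
\mathcal G_\ell(s)=\frac{\pi^{-3s-3/2}}2\prod_{j=1}^3\frac{\Gamma\big(\frac{1+s+\alpha_j+\ell}2\big)}{\Gamma\big(\frac{-s-\alpha_j+\ell}2\big)},
\qquad
J_\pm(x)=\frac1{2\pi i}\int\big(\mathcal G_0(s)\mp i\mathcal G_1(s)\big)x^{-s-1}\dd s .
\]
The contour runs upwards in a strip $-\sigma\leq\Re s\leq-\frac12$ with $\sigma\geq1$. It passes to the right of all poles and follows the line $\Re s=-\sigma$ outside a compact set.

We quote two results. The first is the formula of Miller and Schmid \cite[Theorem 1.18]{MS}: for $g\in C_c^\infty(0,\infty)$,
\begin{multline}\label{eq:MS}
\sum_{n=1}^\infty\lambda(1,n)e\left(\frac{an}q\right)g(n)\\
=\frac1{q^2}\sum_\pm\sum_{d\mid q}\sum_{n=1}^\infty d\,\lambda(n,d)\,S\left(\overline a,\pm n;\frac qd\right)\int_0^\infty g(x)J_\pm\left(\frac{d^2nx}{q^3}\right)\dd x ,
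\end{multline}
where $S(\cdot,\cdot\,;\cdot)$ is the Kloosterman sum. The second is the expansion of the kernel \cite[\S\S3.3 and 14]{Qi}, compare \cite[Lemma 2.1]{Li}: there are constants $c_j^\pm$ such that, for $x\geq1$ and every $L\geq1$,
\begin{equation}\label{eq:asymptotic}
J_\pm(x)=e(\pm3x^{1/3})\sum_{j=1}^{L}c_j^\pm x^{-j/3}+O_L\big(x^{-(L+1)/3}\big).
\end{equation}
We combine them in a form that does not distinguish small from large arguments.

\begin{lemma}\label{lem:voronoi}
There are smooth functions $B_\pm$ on $(0,\infty)$, with $r^kB_\pm^{(k)}(r)\ll(1+r)^{1/2}$, such that
\begin{multline*}
\sum_{n=1}^\infty\lambda(1,n)e\left(\frac{an}q\right)g\left(\frac nN\right)\\
=\left(\frac Nq\right)^{1/2}\sum_\pm\sum_{d\mid q}\sum_{n=1}^\infty\frac{\lambda(n,d)}{n^{1/2}}S\left(\overline a,\pm n;\frac qd\right)G_\pm\left(\frac{(Nd^2n)^{1/3}}q\right),
\end{multline*}
where
\begin{equation}\label{eq:G}
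G_\pm(z)=\int_0^\infty g(x)\,e(\pm3zx^{1/3})\,B_\pm(zx^{1/3})\,x^{-1/2}\dd x .
\end{equation}
\end{lemma}

\begin{proof}
This is \eqref{eq:MS} with $B_\pm(r)=r^{3/2}e(\mp3r)J_\pm(r^3)$, so only the bounds need proof. With $\sigma=k+1$, Stirling's formula allows $k$ differentiations under the integral sign, and gives $x^kJ_\pm^{(k)}(x)\ll x^{-1/2}+x^k$. This settles $r\leq1$. It also shows that the remainder $E$ in \eqref{eq:asymptotic} has bounded derivatives of all orders on $[1,\infty)$. The Landau-Kolmogorov inequality $\|E^{(k)}\|_\infty^2\ll\|E\|_\infty\|E^{(2k)}\|_\infty$ on $[x,\infty)$ then gives $E^{(k)}(x)\ll_L x^{-L/6}$. Taking $L$ large in terms of $k$ settles $r\geq1$.
\end{proof}

\subsection{The integral transform}

The transforms of all the functions $g_{a/q}$ are governed by one fixed phase. For $\nu\in\R$ and $s>0$, put
\[
\phi_\nu(s)=s^3-3\log s+\nu s,\qquad \Phi(\nu)=\min_{s>0}\phi_\nu(s).
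\]
We have $\phi_\nu''>0$, and $\phi_\nu$ tends to $+\infty$ at both ends of $(0,\infty)$. So the minimum is attained at a unique point $s_\nu$, which is smooth in $\nu$. Hence $\Phi$ is smooth and $\Phi'(0)=s_0=1$.

By Taylor's formula, $\phi_\nu(s)-\Phi(\nu)=(s-s_\nu)^2m(s,\nu)$ with $m$ smooth and positive. The variable $r=(s-s_\nu)m(s,\nu)^{1/2}$ satisfies
\begin{equation}\label{eq:morse}
\phi_\nu(s)=\Phi(\nu)+r^2 .
\end{equation}
Its derivative in $s$ is $\phi_\nu'(s)/2r>0$ for $s\neq s_\nu$, and $m^{1/2}>0$ at $s_\nu$. Thus $s$ is a smooth function of $(r,\nu)\in\R^2$, which depends on none of our parameters.

\begin{lemma}\label{lem:transform}
Let $a/q\in\F$ and let $G_\pm$ be the transform \eqref{eq:G} of $g_{a/q}$. For $z\geq1$ we have $G_\pm(z)\ll z^{1/2}(K/z)^A$. For $0<z\leq4\Lambda K$ we have
\[
G_\pm(z)=\Lambda^2\left(\frac Kt\right)^{1/2}w(z)\,e\big(T\Phi(\eta z)\big),
\qquad\text{where}\quad
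\eta=\frac{\pm3}{T\kappa^{1/3}},\quad z^kw^{(k)}(z)\ll\Lambda^k .
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:g} gives $g_{a/q}^{(k)}\ll K^k$. The first claim follows by repeated integration by parts in the variable $x^{1/3}$.

Now let $z\leq4\Lambda K$. Insert \eqref{eq:g} in \eqref{eq:G} and write $x=v+u/K$. This gives
\begin{gather*}
G_\pm(z)=\int_0^\infty e\big(T(\kappa v-\log v)\pm3zv^{1/3}\big)V(v,z)\dd v,\\
V(v,z)=W(v)\int_\R\rho(u)\,U(x)x^{-1/2}B_\pm(zx^{1/3})\,e\big(\pm3z(x^{1/3}-v^{1/3})\big)\dd u .
\end{gather*}
In the last integrand $x\asymp v\asymp1$. By the mean value theorem, $z(x^{1/3}-v^{1/3})$ and all its derivatives under $\partial_v$ and $z\partial_z$ are $\ll z|u|/K\ll\Lambda|u|$. As $\rho$ decays rapidly, we obtain
\begin{equation}\label{eq:V}
\partial_v^j(z\partial_z)^kV(v,z)\ll\Lambda^{j+k}(\Lambda K)^{1/2}.
\end{equation}
The substitution $v=s^3/\kappa$ turns the phase into $T\log\kappa+T\phi_{\eta z}(s)$. Passing to the variable $r$ of \eqref{eq:morse}, we get the exact formula
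\[
G_\pm(z)=\kappa^{it}e\big(T\Phi(\eta z)\big)\int_\R e(Tr^2)V_1(r,z)\dd r,
\qquad V_1(r,z)=V(v,z)\frac{\partial v}{\partial r}.
\]
By \eqref{eq:K} we have $\kappa\asymp1$ and $\eta z\ll1$. So $V_1$ is supported in $r\ll1$ and satisfies \eqref{eq:V} with $\partial_r$ in place of $\partial_v$. By \eqref{eq:vdc}, the result of applying $(z\partial_z)^k$ to the last integral is $\ll T^{-1/2}\Lambda^{k+1}(\Lambda K)^{1/2}$, as required.
\end{proof}

\subsection{The dual sum}

Apply Lemma~\ref{lem:voronoi} to each inner sum in \eqref{eq:SF}, and put $N_0=N^2/Q^3$. The argument of $G_\pm$ is
\[
z=\frac Cq\,K\left(\frac{d^2n}{N_0}\right)^{1/3}.
\]
Insert a smooth partition $1=\sum_X\varphi(d^2n/X)$, where $X$ runs over the powers of $2$ and $\varphi$ is supported in $[\frac12,2]$. The terms with $X>2\Lambda^3N_0$ have $z\geq\Lambda K$, and their total is negligible by the first part of Lemma~\ref{lem:transform}. The other terms have $z\leq4\Lambda K$, so the second part applies. Up to a negligible error, $S_\F$ is therefore a sum of $O(\log P)$ expressions
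\begin{equation}\label{eq:SX}
S_X=\Lambda^2\left(\frac{NK}{Ct}\right)^{1/2}\sum_{d,n\geq1}\frac{\lambda(n,d)}{n^{1/2}}\sum_{\substack{a/q\in\F\\ d\mid q}}S\left(\overline a,\pm n;\frac qd\right)H_{a/q}\left(\frac{d^2n}X\right),
\end{equation}
one for each $X\leq2\Lambda^3N_0$ and each sign. Here
\begin{equation}\label{eq:H}
H_{a/q}(y)=w_{a/q}(y)\,e\big(T\Phi(\mu_{a/q}\,y^{1/3})\big),\qquad
w_{a/q}^{(k)}\ll\Lambda^k,\qquad
\mu_{a/q}\ll\frac{\Lambda K}t\leq\frac1\Lambda ,
\end{equation}
with $\mu_{a/q}=\eta(NX)^{1/3}/q$. The weight $w_{a/q}$ is the product of $(C/q)^{1/2}\varphi(y)$ and $w(z)$, so it is supported in $[\frac12,2]$.

\section{Poisson Summation Formula}\label{sec:poisson}

For each $d$, list the fractions in $\F$ whose denominator is divisible by $d$ as $a_j/q_j$, with $1\leq j\leq R_d$. Write $c_j=q_j/d$ and $H_j=H_{a_j/q_j}$. The divisor bound gives
\begin{equation}\label{eq:Rd}
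\sum_dR_d\lle R .
\end{equation}
By \eqref{eq:RS} we have $\sum_{d^2n\asymp X}|\lambda(n,d)|^2/(d^2n)\ll1$. Applying the Cauchy-Schwarz inequality to the sum over $(d,n)$ in \eqref{eq:SX}, we get
\begin{equation}\label{eq:cauchy}
|S_X|^2\lle\frac{NK}{Ct}\sum_dd^2\,\Omega_d,
\qquad
\Omega_d=\sum_{n\in\Z}\bigg|\sum_{j\leq R_d}S(\overline{a_j},\pm n;c_j)H_j\left(\frac nY\right)\bigg|^2,
\end{equation}
where $Y=X/d^2$. We open the square and the Kloosterman sums, and apply the Poisson formula in $n$. The result is
\begin{equation}\label{eq:poisson}
\Omega_d=Y\sum_{i,j\leq R_d}\sums_{x\bmod c_i}\sums_{x'\bmod c_j}e\left(\pm\frac{\overline{a_ix}}{c_i}\mp\frac{\overline{a_jx'}}{c_j}\right)\sum_{m\in\Z}\mathfrak I_{ij}\left(Y\left(m-\frac x{c_i}+\frac{x'}{c_j}\right)\right),
\end{equation}
where the stars restrict the sums to invertible classes and
\[
\mathfrak I_{ij}(\gamma)=\int_\R H_i(y)\overline{H_j(y)}\,e(-\gamma y)\dd y .
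\]
We call $m-x/c_i+x'/c_j$ the \emph{frequency} of a term in \eqref{eq:poisson}.

\section{Final bounds}\label{sec:bounds}

\subsection{Bounds on the integrals}

\begin{lemma}\label{lem:integral}
There is a decreasing function $M$ on $(0,\infty)$ such that $\mathfrak I_{ij}(\gamma)\ll M(|\gamma|)$ for all $i,j$ and all $\gamma\neq0$, and
\[
\int_0^\infty M(\gamma)\dd\gamma\lle K^{1/2}.
\]
\end{lemma}

\begin{proof}
We take $M(\gamma)=\min\{\Lambda\gamma^{-1/2},(\Lambda K/\gamma)^A\}$, with an integer $A\geq2+1/\varepsilon$. Splitting its integral at $\gamma=\Lambda^2K$ bounds it by $2\Lambda^2K^{1/2}+1$. By \eqref{eq:H} we have $H_j^{(k)}\ll(\Lambda K)^k$, so integration by parts gives $\mathfrak I_{ij}(\gamma)\ll(\Lambda K/|\gamma|)^A$.

It remains to show that $\mathfrak I_{ij}(\gamma)\ll\Lambda|\gamma|^{-1/2}$. This is trivial for $|\gamma|\leq1$, so let $|\gamma|>1$. After the substitution $y=s^3$, the amplitude is supported in $[\frac12,2]$ and has derivative $O(\Lambda)$. The phase is $\psi(s)-\gamma s^3$, where
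\[
\psi(s)=T\Phi(\mu_is)-T\Phi(\mu_js)=T\int_{\mu_j}^{\mu_i}s\,\Phi'(\mu s)\dd\mu .
\]
Put $\Delta=T(\mu_i-\mu_j)$. Since $\Phi'(0)=1$ and $\mu_i,\mu_j\ll1/\Lambda$, differentiating under the integral sign gives, on $[\frac12,2]$,
\[
\psi'(s)=\Delta\big(1+O(1/\Lambda)\big),\qquad\psi''(s)\ll|\Delta|/\Lambda .
\]
If $|\Delta|\leq100|\gamma|$, then $|\psi''(s)-6\gamma s|\gg|\gamma|$, and \eqref{eq:vdc} gives the claim. Otherwise the phase has first derivative of size $\asymp|\Delta|$ and second derivative $O(|\Delta|)$. One integration by parts then gives $\mathfrak I_{ij}(\gamma)\ll\Lambda/|\Delta|\ll\Lambda|\gamma|^{-1/2}$.
\end{proof}

\subsection{Bounding $\Omega_d$}

\subsubsection{Zero frequency}

The fractions $x/c_i$ and $x'/c_j$ are reduced, so the frequency can vanish only if $c_i=c_j$ and $x\equiv x'$. The contribution of these terms to \eqref{eq:poisson} is
\[
Y\int_\R\sum_c\sums_{x\bmod c}\bigg|\sum_{j:\,c_j=c}e\left(\pm\frac{\overline{a_j}\,\overline x}c\right)H_j(y)\bigg|^2\dd y .
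\]
By positivity we may let $\overline x$ run over all classes modulo $c$. Orthogonality then leaves the pairs $(i,j)$ with $c_i=c_j=c$ and $a_i\equiv a_j\bmod c$, each with weight $c\leq C/d$. Since $0<a_j<cd$, there are at most $d$ such indices $j$ for each $i$. The contribution is therefore
\begin{equation}\label{eq:zero}
\ll YCR_d=\frac{XCR_d}{d^2}.
\end{equation}

\subsubsection{Non-zero frequencies}

Here we bound the exponentials in \eqref{eq:poisson} by $1$. Fix $i$ and $j$, and let $\ell$ be the least common multiple of $c_i$ and $c_j$. The map $(x,x')\mapsto x'/c_j-x/c_i$ is a homomorphism from $\Z/c_i\Z\times\Z/c_j\Z$ onto $\ell^{-1}\Z/\Z$. So each frequency has the form $h/\ell$ with $h\in\Z$, and occurs at most $c_ic_j/\ell$ times. As $M$ is decreasing, the pair $(i,j)$ contributes
\[
\ll c_ic_j\,\frac Y\ell\sum_{h=1}^\infty M\left(\frac{hY}\ell\right)\leq c_ic_j\int_0^\infty M(\gamma)\dd\gamma .
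\]
By Lemma~\ref{lem:integral}, the total over all pairs is
\begin{equation}\label{eq:nonzero}
\lle\frac{C^2K^{1/2}R_d^2}{d^2}.
\end{equation}

\subsection{Subconvexity bound}

Insert \eqref{eq:zero} and \eqref{eq:nonzero} in \eqref{eq:cauchy}, and sum over $d$ using \eqref{eq:Rd}. Since $X\lle N_0$, this gives
\[
\frac{|S_X|^2}p\lle N\cdot\frac{RK}P\cdot\left(N_0+RCK^{1/2}\right).
\]
We have $N_0\leq N^2/Q_0^3=N^{1/2}P^{3/5}$ and $CK^{1/2}=(CN/Q)^{1/2}\leq N^{1/2}$. With the two bounds in \eqref{eq:R}, we conclude that
\[
\frac{|S_X|^2}p\lle N^{3/2}\left(P^{3/5}+p\right).
\]
By \eqref{eq:reduction}, this proves \eqref{eq:goal}. Finally, $N\leq\Lambda P^{3/2}$ in \eqref{eq:afe}, so
\[
L\left(\tfrac12+it,\pi\times\chi\right)\lle P^{3/8}\left(P^{3/10}+p^{1/2}\right)=(pt)^{\frac34-\frac3{40}}+p^{\frac78}t^{\frac38}.
\]
The first term dominates when $p\leq t^{3/2}$. As $\varepsilon$ can be taken arbitrarily small, Theorem~\ref{theorem} follows. \qed

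\smallskip

\noindent\textit{Remark.} The bound of Theorem~\ref{theorem} remains subconvex for $p\leq t^{\theta}$, for any fixed $\theta<3$.

\end{document}
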